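\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\WC}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Nehari's theorem in Schatten classes, and Bergman space estimates for functions with convex spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study when a Schatten class Hankel operator on the Paley--Wiener space of a convex set has a bounded symbol. For every line-free convex set in the plane, membership in $S^p$ for some $p<4$ is shown to be sufficient. This identifies the critical exponent, since the statement is known to fail for the disc when $p>4$. In all dimensions, and for all line-free convex sets, we prove that $p=2$ is sufficient, or equivalently that Helson's inequality holds. Both results come from estimates for the Laplace transform in Bergman spaces.
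\end{abstract}

\section{Introduction}\label{sec:Introduction}
In all that follows, $\Omega$ is a non-empty, open and convex subset of $\RB^n$ which contains no line. It may be unbounded, and nothing is assumed about its boundary. Implicit constants may depend on $n$ and on the exponents, but never on $\Omega$. The objects listed below are defined in Section~\ref{sec:Preliminaries}.

\medskip
\begin{tabular}{lcl}
	$S^p$ & - & Schatten class;\\[2pt]
	$\DC_\Omega$ & - & Functions $f$ such that $\hat f\in C_c^\infty(\Omega)$;\\[2pt]
	$\omega(\xi)$ & - & Volume of the Macbeath region $\Omega\cap(2\xi-\Omega)$;\\[2pt]
	$\Gamma$ & - & Cone of vectors $y$ which cut bounded caps from $\Omega$;\\[2pt]
	$\ell_y$ & - & Affine function with gradient $y$ and infimum $0$ on $\Omega$;\\[2pt]
	$V(y)$ & - & Volume of the cap $\{\xi\in\Omega\mid \ell_y(\xi)<1\}$.
\end{tabular}
\medskip

A distribution $k$ on $\Omega$ defines the \textit{Hankel operator}
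\[
H_ku(\xi)=\int_{\frac12\Omega}k(\xi+\eta)u(\eta)\,d\eta,\qquad \xi\in\tfrac12\Omega .
\]
We regard it as an operator on $L^2(\frac12\Omega)$, which is the Fourier image of the Paley--Wiener space of $\frac12\Omega$. A \textit{bounded symbol} of $H_k$ is a function $b\in L^\infty(\RB^n)$ such that $\hat b=k$ on $\Omega$. If there is one, then $\|H_k\|\le\|b\|_\infty$. The Nehari problem concerns the converse. The following is known.
\begin{enumerate}[(I)]
	\item If $n=1$, then every bounded $H_k$ has a bounded symbol. This is due to Nehari \cite{Nehari} for a half-line, and to Rochberg \cite{Rochberg} for an interval.
	\item If $\Omega$ is a disc, then some bounded $H_k$ has no bounded symbol, as shown by Brevig and Perfekt \cite{BrevigPerfektDisc}. Bampouras \cite{BampourasFailure} extended this to convex sets with infinitely many extreme points.
	\item If $n\ge2$, a piece of $\partial\Omega$ is $C^2$ with non-zero curvature, and $p>4$, then some $H_k\in S^p$ has no bounded symbol \cite{BampourasHardy}.
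	\item If $\Omega$ is a polytope, then every $H_k\in S^2$ has a bounded symbol \cite{BampourasHardy}.
\end{enumerate}

These results leave the question, raised in \cite{BampourasHardy}, of which Schatten classes are small enough to force a bounded symbol. Its model is Helson's theorem on Hilbert--Schmidt multiplicative Hankel forms \cite{Helson}, see also \cite{BrevigPerfektSchatten}. As far as we know, no exponent $p>2$ has been shown to work for any curved domain. Our main result is that, in the plane, the number $4$ in (III) is the true threshold.

\begin{theorem}\label{thm:Plane}
	Let $n=2$ and $1\le p<4$. Every $H_k\in S^p$ has a bounded symbol $b$ with $\|b\|_\infty\lesssim\|H_k\|_{S^p}$.
\end{theorem}

We also show that (IV) has nothing to do with polytopes.

\begin{theorem}\label{thm:HilbertSchmidt}
	Let $n\ge1$. Every $H_k\in S^2$ has a bounded symbol $b$ with $\|b\|_\infty\lesssim\|H_k\|_{S^2}$.
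\end{theorem}

We do not decide the endpoint $p=4$ in the plane, nor the range $2<p\le4$ in higher dimensions. Figure~\ref{fig:Ranges} summarizes the situation.

\begin{figure}[h!]
	\begin{center}
		\begin{tikzpicture}[x=1.7cm,y=1cm]
		\draw[->] (1,1.4) -- (6,1.4) node[right] {$p$};
		\draw[line width=2pt] (1,1.4) -- (4,1.4);
		\filldraw[fill=white] (4,1.4) circle (2.5pt);
		\node[left] at (0.9,1.4) {$n=2$};
		\node[above] at (2.5,1.45) {Theorem~\ref{thm:Plane}};
		\node[above] at (5,1.45) {(III)};
		\draw[->] (1,0) -- (6,0) node[right] {$p$};
		\draw[line width=2pt] (1,0) -- (2,0);
		\filldraw (2,0) circle (2.5pt);
		\filldraw[fill=white] (4,0) circle (2.5pt);
		\node[left] at (0.9,0) {$n\ge3$};
		\node[above] at (1.5,0.05) {Theorem~\ref{thm:HilbertSchmidt}};
		\node[above] at (3,0.05) {undecided};
		\node[above] at (5,0.05) {(III)};
		\foreach \t in {1,2,4}{\node[below] at (\t,-0.1) {$\t$};\node[below] at (\t,1.3) {$\t$};}
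		\end{tikzpicture}
	\end{center}
	\caption{On the thick segments, every $H_k\in S^p$ has a bounded symbol, whatever the shape of $\Omega$. For $p>4$ this is false when $\Omega$ is a ball.}\label{fig:Ranges}
\end{figure}

The plan of the proofs is taken from Rydhe's work on Laplace--Carleson embeddings \cite{Rydhe}. There, a weighted Bergman space is inserted between the two spaces of interest, and its norm is identified with a Littlewood--Paley norm of boundary values. In our setting the Laplace transform takes the form
\[
\LC f(x,y)=\int_\Omega\hat f(\xi)e^{2\pi ix\cdot\xi}e^{-2\pi\ell_y(\xi)}\,d\xi,\qquad x\in\RB^n,\ y\in\Gamma .
\]
Up to a positive factor depending on $y$, this is the holomorphic extension $f(x+iy)$. The two Bergman space estimates that we need are as follows.

\begin{theorem}\label{thm:Bergman}
	If $n\ge1$, $0<q<\infty$, and $f\in\DC_\Omega$, then
	\[
	\int_\Gamma\int_{\RB^n}|\LC f(x,y)|^{2q}\,dx\,dy\lesssim\|f\|_q^{2q}.
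	\]
\end{theorem}

\begin{theorem}\label{thm:WeightedBergman}
	If $n=2$, $4/3<q\le2$, and $f\in\DC_\Omega$, then
	\begin{equation}\label{eq:WeightedBergman}
	\int_\Gamma\int_{\RB^n}|\LC f(x,y)|^{q}\,V(y)^{2-q}\,dx\,dy\lesssim\|f\|_1^{q}.
	\end{equation}
\end{theorem}

\begin{remark}
	When $\Omega$ is a cone, $\ell_y(\xi)=y\cdot\xi$, and Theorem~\ref{thm:Bergman} is the Hardy--Bergman inequality $\|f\|_{A^{2q}}\lesssim\|f\|_{H^q}$ for the tube over $\Gamma$. In one variable it goes back to Carleman \cite{Carleman}. For symmetric cones and $q=2$, see \cite{BST}.
\end{remark}

Theorem~\ref{thm:Bergman} uses the device of \cite[Lemma~3.1]{Rydhe}: a power weight is inserted in a product of two copies of a function, and Hölder's inequality is followed by a change of variables. We apply it to the Poisson integral along each real line, rather than to a convolution.

Theorem~\ref{thm:WeightedBergman} requires orthogonality in addition, and this is not directly available in $L^1$. We truncate $f$ by outer functions, as in the interpolation theory of Hardy spaces \cite{Kislyakov}. A different outer function is needed for each direction. The main point is that, in the plane, these functions depend on the direction regularly enough for the Rademacher--Menshov argument to apply. Related inequalities, for Fourier coefficients along a convex curve, are due to Yudin \cite{Yudin} and Fournier \cite{Fournier}; we do not use them.

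The Bergman space estimates also yield a weighted inequality for the Fourier transform.

\begin{theorem}\label{thm:Fourier}
	Suppose that $q\ge2$, or that $n=2$ and $q>4/3$. If $f\in L^1(\RB^n)$ and $\hat f$ is supported in $\overline\Omega$, then
	\[
	\int_\Omega\frac{|\hat f(\xi)|^q}{\omega(\xi)}\,d\xi\lesssim\|f\|_1^q .
	\]
\end{theorem}

This belongs to a family of inequalities studied by Bampouras and Perfekt \cite{BampourasPerfektFourier}, to whom we refer for results on particular domains, notably polyhedra. They call the case $q=2$ Helson's inequality. Since $\|H_k\|_{S^2}^2=2^{-n}\int|k|^2\omega$, that case is dual to Theorem~\ref{thm:HilbertSchmidt}. The points of Theorem~\ref{thm:Fourier} are that $\Omega$ is arbitrary, and that exponents below $2$ are allowed in the plane.

Section~\ref{sec:Preliminaries} collects standard facts. Theorems~\ref{thm:Bergman} and~\ref{thm:WeightedBergman} are proved in Section~\ref{sec:Bergman}, and the remaining theorems are deduced from them in Section~\ref{sec:Hankel}. Section~\ref{sec:Example} contains the example behind (III).

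\section{Preliminaries and notation}\label{sec:Preliminaries}

We write $A\lesssim B$ for $A\le CB$, with $C$ as agreed above, and $A\approx B$ if also $B\lesssim A$. Lebesgue measure is denoted by $|\cdot|$, and the open unit ball by $\mathbb B$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, and $\DC_\Omega$ consists of the Schwartz functions $f$ with $\hat f\in C_c^\infty(\Omega)$.

The class $S^p$ consists of the compact operators with singular values in $\ell^p$. We identify an integral operator with its kernel, and use Hölder's inequality and complex interpolation for these classes \cite{Simon}. The precise meaning of $H_k$ is that $\int (H_ku)v=\langle k,u\ast v\rangle$ for $u,v\in C_c^\infty(\frac12\Omega)$.

Let $\Gamma$ be the open cone of those $y\ne0$ for which $\{\xi\in\Omega\mid y\cdot\xi<t\}$ is bounded for all $t\in\RB$. For $y\in\Gamma$ and $\xi\in\RB^n$, put
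\[
m(y)=\inf_{\eta\in\Omega}y\cdot\eta,\qquad \ell_y(\xi)=y\cdot\xi-m(y),\qquad V(y)=|\{\eta\in\Omega\mid\ell_y(\eta)<1\}|.
\]
A homothety centred at a zero of $\ell_y$ in $\overline\Omega$ shows that
\begin{equation}\label{eq:CapGrowth}
|\{\eta\in\Omega\mid\ell_y(\eta)<t\}|=V(y/t)\le t^nV(y),\qquad t\ge1 .
\end{equation}
Hence there is a constant $C_0\ge1$ such that
\begin{equation}\label{eq:Trivial}
\int_\Omega e^{-2\pi\ell_y}\,d\xi\le C_0V(y),\qquad |\LC f(x,y)|\le C_0V(y)\|f\|_1 .
\end{equation}

Suppose that $n=2$, and that $\ell_y$ exceeds $1$ somewhere in $\Omega$. The length of $\Omega\cap\{\ell_y=t\}$ is then a positive concave function of $t\in(0,1]$, so it is at most twice its mean. It follows that
\begin{equation}\label{eq:CapDecay}
V(Ry)\le 2V(y)/R,\qquad R\ge1 .
\end{equation}
We need one more fact about the plane. For measurable $Z\subset\RB^2$,
\begin{equation}\label{eq:Determinant}
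|Z|\le16\sup_{y,y'\in Z}|\det(y,y')| .
\end{equation}
Indeed, if the supremum is positive and finite, choose $y,y'$ attaining at least half of it. By Cramer's rule, $Z\subset\{ay+a'y'\mid |a|,|a'|\le2\}$.

For $\xi\in\Omega$, the set $M(\xi)=(\Omega-\xi)\cap(\xi-\Omega)$ is open, convex and symmetric. It is bounded since $\Omega$ contains no line. Its volume is $\omega(\xi)$. If $0<\delta<1$ and $\eta\in\xi+\delta M(\xi)$, then
\begin{equation}\label{eq:SlowVariation}
(1-\delta)M(\xi)\subset M(\eta)\subset(1+\delta)M(\xi).
\end{equation}
The first inclusion is the convexity of $M(\xi)$. For the second, write $\eta=\xi+\delta u$. If $w\in M(\eta)$, then $\xi\pm w/(1+\delta)$ is a convex combination of $\eta\pm w$ and $\xi-u$.

As in \cite[Section~1.4]{Hormander}, \eqref{eq:SlowVariation} gives a partition of unity. Let $\epsilon=1/(24\sqrt n)$, and choose a maximal family of points $\xi_j\in\Omega$ such that the sets $\xi_j+\epsilon M(\xi_j)$ are pairwise disjoint. Write $M_j=M(\xi_j)$ and $\omega_j=\omega(\xi_j)$. By \eqref{eq:SlowVariation}, the sets $\xi_j+3\epsilon M_j$ cover $\Omega$. Also, if $\xi_j+\frac12M_j$ meets $\xi+\frac12M(\xi)$, then $\frac13M(\xi)\subset M_j\subset3M(\xi)$. By a comparison of volumes, this happens for a bounded number of $j$ for each $\xi\in\Omega$.

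John's theorem provides linear maps $A_j$ with $A_j\mathbb B\subset M_j\subset\sqrt nA_j\mathbb B$. Take a non-negative $\chi\in C_c^\infty(\frac14\mathbb B)$ which equals $1$ on $\frac18\mathbb B$, and divide the functions $\chi(A_j^{-1}(\cdot-\xi_j))$ by their sum. We obtain a locally finite partition of unity $(\chi_j)$ on $\Omega$. The functions $\chi_j(\xi_j+A_j\cdot)$ are supported in $\frac14\mathbb B$, and their derivatives of each order are bounded uniformly in $j$ and $\Omega$. For $f\in\DC_\Omega$ we define $f_j$ by $\hat f_j=\chi_j\hat f$. Only finitely many $f_j$ are non-zero.

Finally, we restrict functions to lines. For $y\ne0$, let
\[
P_yw(x)=\int_\RB w(x+ty)\,d\sigma(t),\qquad d\sigma(t)=\frac{dt}{\pi(1+t^2)} .
\]
Given $f\in\DC_\Omega$, $x\in\RB^n$ and $y\in\Gamma$, the function
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=\int_\Omega\hat f(\xi)e^{2\pi ix\cdot\xi}e^{2\pi i\zeta\ell_y(\xi)}\,d\xi
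\end{equation}
is entire, and bounded in the upper half plane. For $t\in\RB$ and $R>0$,
\[
\Phi(t)=e^{-2\pi itm(y)}f(x+ty),\qquad \Phi(iR)=\LC f(x,Ry).
\]
Since $|\Phi|^\gamma$ is bounded and subharmonic in the upper half plane,
\begin{equation}\label{eq:Subharmonic}
|\LC f(x,y)|^\gamma\le P_y(|f|^\gamma)(x),\qquad\gamma>0 .
\end{equation}

\section{Proofs of Theorems~\ref{thm:Bergman} and~\ref{thm:WeightedBergman}}\label{sec:Bergman}

\begin{lemma}\label{lem:TwoPoint}
	Let $r=n+2$. If $w\colon\RB^n\to[0,\infty)$ is a Borel function, then
	\[
	\int_{\RB^n}\int_{\RB^n}\left(P_yw(x)\right)^{2r}dx\,dy\lesssim\|w\|_r^{2r}.
	\]
\end{lemma}
\begin{proof}
	Let $\delta(s,t)=|s-t|(1+s^2)^{-1/2}(1+t^2)^{-1/2}$. The substitution $s=\tan\alpha$, $t=\tan\beta$ turns $\delta$ into $|\sin(\alpha-\beta)|$, and $\sigma$ into normalized arc length. Since $n/(r-1)<1$, the function $\delta^{-n/(r-1)}$ is integrable with respect to $\sigma\times\sigma$.

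	Write $(P_yw(x))^2$ as a double integral, and insert $\delta^{n/r}\delta^{-n/r}$. Hölder's inequality gives
	\[
	\left(P_yw(x)\right)^{2r}\lesssim\iint w(x+sy)^r\,w(x+ty)^r\,\delta(s,t)^n\,d\sigma(s)\,d\sigma(t).
	\]
	For $s\ne t$, the map $(x,y)\mapsto(x+sy,x+ty)$ has Jacobian of modulus $|s-t|^n$. Therefore
	\[
	\iint w(x+sy)^r\,w(x+ty)^r\,dx\,dy=|s-t|^{-n}\|w\|_r^{2r}.
	\]
	As $\delta(s,t)\le|s-t|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bergman}]
	Apply \eqref{eq:Subharmonic} with $\gamma=q/r$, and then Lemma~\ref{lem:TwoPoint} with $w=|f|^{q/r}$.
\end{proof}

For the rest of this section, $n=2$. Given $R\ge2$, let
\[
\kappa(t)=\frac1{2\pi i}\left(\frac1{t-i}-\frac1{t-iR}\right),\qquad
T_yg(x)=\int_\RB e^{-2\pi itm(y)}g(x+ty)\kappa(t)\,dt .
\]
The kernel $\kappa$ is $O(t^{-2})$ at infinity. If $\Psi$ is bounded and holomorphic in the upper half plane, then
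\begin{equation}\label{eq:Cauchy}
\Psi(i)-\Psi(iR)=\int_\RB\Psi(t)\kappa(t)\,dt .
\end{equation}
By the residue theorem, $T_y$ is the Fourier multiplier with symbol $\psi(\ell_y(\xi))$, where $\psi(t)=e^{-2\pi t}-e^{-2\pi Rt}$ for $t>0$, and $\psi(t)=0$ for $t\le0$. In particular, $T_y$ is a contraction on $L^2$.

These symbols live on strips which extend far outside $\Omega$. The next lemma says that the strips nevertheless have small overlap.

\begin{lemma}\label{lem:Strips}
	If $\alpha>0$ and $g\in L^2(\RB^2)$, then
	\[
	\alpha\int_{\{y\in\Gamma\mid V(y)\ge\alpha\}}\|T_yg\|_2^2\,dy\lesssim(\log R)\,\|g\|_2^2 .
	\]
\end{lemma}
\begin{proof}
	Fix $\xi\in\RB^2$. For $\tau>0$, let
	\[
	Z_\tau=\{y\in\Gamma\mid V(y)\ge\alpha,\ \tau<\ell_y(\xi)\le2\tau\}.
	\]
	We claim that
	\begin{equation}\label{eq:Ztau}
	|Z_\tau|\lesssim\max(1,\tau^2)/\alpha .
	\end{equation}
	Since $0\le\psi(t)\le\min(2\pi Rt,e^{-2\pi t})$ for $t>0$, summation of \eqref{eq:Ztau} over dyadic $\tau$ gives $\alpha\int_{\{V\ge\alpha\}}\psi(\ell_y(\xi))^2\,dy\lesssim\log R$. The lemma then follows from the Plancherel theorem.

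	To prove \eqref{eq:Ztau}, let $U=\xi-\Omega$ and $\beta=\min(1,\tau^2)\alpha$. If $y\in Z_\tau$ and $u=\xi-\eta\in U$, then $y\cdot u=\ell_y(\xi)-\ell_y(\eta)$. This is always less than $2\tau$, and it is positive when $\ell_y(\eta)<\tau$. By \eqref{eq:CapGrowth}, the half plane $\{u\mid y\cdot u>0\}$ thus meets $U$ in a set of area at least $\beta$.

	It is enough to consider those $y$ which lie in one closed quadrant. The ray bisecting that quadrant lies in each of the corresponding half planes, and cuts it into a clockwise and a counterclockwise sector. One of the two meets $U$ in area at least $\beta/2$. We split the set of $y$ into two classes accordingly.

	Within one class, the sectors are nested. If $y$ and $y'$ are in the same class, then the smaller of their sectors meets $U$ in a set of area at least $\beta/2$, and this set is contained in
	\[
	\{u\mid 0<y\cdot u<2\tau,\ 0<y'\cdot u<2\tau\}.
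	\]
	Hence $|\det(y,y')|\le8\tau^2/\beta$, and \eqref{eq:Ztau} follows from \eqref{eq:Determinant}.
\end{proof}

We now construct the truncations. Let $f\in\DC_\Omega$ and $\lambda>0$. The function $v=\log^+(|f|/\lambda)$ is Lipschitz, with compact support. For $y\ne0$, put
\begin{equation}\label{eq:Truncation}
W_y(x)=v(x)+\frac1{\pi i}\,\mathrm{p.v.}\!\int_\RB v(x+ty)\,\frac{dt}t,\qquad g_y=fe^{-W_y}.
\end{equation}
These functions are jointly continuous in $x$ and $y$, and depend on $y$ only through its direction. Moreover,
\[
\Re W_y=v,\qquad \widehat{W_y}(\xi)=\bigl(1+\operatorname{sgn}(y\cdot\xi)\bigr)\hat v(\xi),\qquad |g_y|=\min(|f|,\lambda).
\]
Let $\phi(t)=\min(t,1)^2+(\log^+t)^2$, so that
\[
\|g_y\|_2^2+\lambda^2\|v\|_2^2=\lambda^2\int\phi(|f|/\lambda)\,dx.
\]

\begin{lemma}\label{lem:Chaining}
	Let $\alpha>0$, and let $N$ be a positive integer. If $Y\subset\Gamma$ is measurable, $V\ge\alpha$ on $Y$, and $\alpha|Y|\le2^N$, then
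	\[
	\alpha\int_Y\|T_yg_y\|_2^2\,dy\lesssim N^2(\log R)\,\lambda^2\int_{\RB^2}\phi(|f|/\lambda)\,dx .
	\]
\end{lemma}
\begin{proof}
	Let $\theta(y)\in[0,2\pi)$ be the argument of $y$. We write $W_\theta$ and $g_\theta$ for the functions \eqref{eq:Truncation} in the direction $\theta$. For an interval $I\subset[0,2\pi)$, let $Y_I=\{y\in Y\mid\theta(y)\in I\}$.

	Starting from $\IC_0=\{[0,2\pi)\}$, we obtain $\IC_j$ by dividing each $I\in\IC_{j-1}$ into two intervals which share the measure of $Y_I$ equally. Then $\alpha|Y_I|\le1$ for $I\in\IC_N$. For each of these intervals, fix $\theta_I\in I$, and put
	\[
	g_I=g_{\theta_I},\qquad D_I=\sup_{\theta,\theta'\in I}\|g_\theta-g_{\theta'}\|_2 .
	\]

	Let $\theta,\theta'\in I$. Since $W_\theta-W_{\theta'}$ is purely imaginary and $|g_\theta|\le\lambda$, we have $|g_\theta-g_{\theta'}|\le\lambda|W_\theta-W_{\theta'}|$. The Fourier transform of $W_\theta-W_{\theta'}$ is bounded by $2|\hat v|$, and it vanishes at $\xi$ unless $\xi$ is orthogonal to some direction in $I$. A non-zero $\xi\in\RB^2$ is orthogonal to exactly two directions. Therefore
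	\begin{equation}\label{eq:Variation}
	\sum_{I\in\IC_j}D_I^2\le8\lambda^2\|v\|_2^2,\qquad 0\le j\le N .
	\end{equation}

	For $y\in Y$, let $I_j(y)$ be the interval in $\IC_j$ which contains $\theta(y)$. Then
	\[
	g_y=g_{I_0(y)}+\sum_{j=1}^N\left(g_{I_j(y)}-g_{I_{j-1}(y)}\right)+\left(g_y-g_{I_N(y)}\right).
	\]
	We estimate $\alpha\int_Y\|T_y(\cdot)\|_2^2\,dy$ for each of the $N+2$ terms.

	The first term does not depend on $y$. By Lemma~\ref{lem:Strips}, it contributes at most a constant times $(\log R)\|\min(|f|,\lambda)\|_2^2$.

	The term with index $j$ does not depend on $y\in Y_I$ when $I\in\IC_j$, and its norm is at most $D_{I'}$, where $I'$ is the parent of $I$. Apply Lemma~\ref{lem:Strips} on each $Y_I$, and sum by means of \eqref{eq:Variation}. The contribution is at most a constant times $(\log R)\lambda^2\|v\|_2^2$.

	For the last term we only use that $T_y$ is a contraction. It contributes at most $\sum_{I\in\IC_N}\alpha|Y_I|D_I^2\le8\lambda^2\|v\|_2^2$.

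	The triangle inequality in $L^2(Y\times\RB^2)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WeightedBergman}]
	Assume that $\|f\|_1=1$. We first dispose of the set $\Gamma_0$ of those $y\in\Gamma$ for which $\ell_y\le1$ on $\Omega$. It is empty unless $\Omega$ is bounded. If $y,y'\in\Gamma_0$, then $\Omega$ lies in the set $\{0\le\ell_y\le1,\ 0\le\ell_{y'}\le1\}$, so $|\det(y,y')|\le1/|\Omega|$. By \eqref{eq:Determinant}, $|\Gamma_0|\lesssim1/|\Omega|$. Furthermore, $V=|\Omega|$ on $\Gamma_0$, and $\|\LC f(\cdot,y)\|_1\le1$ by \eqref{eq:Subharmonic}. Together with \eqref{eq:Trivial}, this shows that $\Gamma_0$ contributes at most a constant times $|\Gamma_0||\Omega|\lesssim1$ to \eqref{eq:WeightedBergman}.

	On $\RB^2\times(\Gamma\setminus\Gamma_0)$, let
	\[
	d\nu=V(y)^2\,dx\,dy,\qquad a(x,y)=|\LC f(x,y)|/V(y).
	\]
	It remains to bound $\int a^q\,d\nu$. Since $a\le C_0$ and $q>4/3$, it suffices to prove that
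	\begin{equation}\label{eq:Distribution}
	\nu(\{a>s\})\lesssim s^{-4/3}\log^3(1/s),\qquad 0<s\le1/2 .
	\end{equation}
	Fix $s$, and put $\Lambda=s^{2/3}$ and $R=12C_0/s$.

	\smallskip
	\textit{The relevant vectors $y$.} Let $Y$ be the set of $y\in\Gamma\setminus\Gamma_0$ such that $a(x,y)>s$ for some $x$. By the Cauchy--Schwarz inequality, \eqref{eq:Trivial}, and the Plancherel theorem,
	\[
	|\LC f(x,y)|^2\le C_0V(y)\int_\Omega|\hat f|^2e^{-2\pi\ell_y}\,d\xi=C_0V(y)\|\LC f(\cdot,y/2)\|_2^2 .
	\]
	Hence $s^2V(y)\le C_0\|\LC f(\cdot,y/2)\|_2^2$ on $Y$, and Theorem~\ref{thm:Bergman} gives
	\begin{equation}\label{eq:SizeOfY}
	\int_YV(y)\,dy\lesssim s^{-2}.
	\end{equation}
	For $h\in\ZB$, let
	\[
	Y_h=\{y\in Y\mid2^h\le V(y)<2^{h+1}\},\qquad\lambda_h=2^h\Lambda,\qquad v_h=\log^+(|f|/\lambda_h).
	\]
	When $y\in Y_h$, we let $g_y$ be the truncation \eqref{eq:Truncation} at the level $\lambda_h$. We call a pair $(x,y)\in\RB^2\times Y_h$ \textit{bad} if $P_yv_h(x)>1$, and \textit{good} otherwise.

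	\smallskip
	\textit{Bad pairs.} Since $\log^+t\le4t^{1/4}$, a bad pair satisfies $\lambda_h^{1/4}\le4P_y(|f|^{1/4})(x)$. Thus
	\[
	V(y)^2\le4\Lambda^{-2}\lambda_h^2\lesssim\Lambda^{-2}\left(P_y(|f|^{1/4})(x)\right)^8 .
	\]
	By Lemma~\ref{lem:TwoPoint}, the set of all bad pairs has $\nu$-measure at most a constant times $\Lambda^{-2}=s^{-4/3}$.

	\smallskip
	\textit{Good pairs.} Let $(x,y)\in\RB^2\times Y_h$ be good, with $a(x,y)>s$. The function
	\[
	\WC(\zeta)=\frac1{\pi i}\int_\RB\frac{v_h(x+ty)}{t-\zeta}\,dt
	\]
	is holomorphic in the upper half plane, and has the boundary values $W_y(x+ty)$. Its real part is non-negative, and $\Re\WC(i)=P_yv_h(x)\le1$.

	With $\Phi$ as in \eqref{eq:Phi}, the function $\Psi=\Phi e^{-\WC}$ is therefore bounded and holomorphic, with boundary values $e^{-2\pi itm(y)}g_y(x+ty)$. It satisfies
	\[
	|\Psi(i)|\ge e^{-1}|\LC f(x,y)|>\frac{sV(y)}e,
	\]
	while \eqref{eq:Trivial} and \eqref{eq:CapDecay} give
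	\[
	|\Psi(iR)|\le|\LC f(x,Ry)|\le\frac{2C_0V(y)}R=\frac{sV(y)}6 .
	\]
	By \eqref{eq:Cauchy}, $|T_yg_y(x)|=|\Psi(i)-\Psi(iR)|\ge sV(y)/6$. So the set of good pairs with $a>s$ has $\nu$-measure at most
	\[
	36s^{-2}\sum_{h\in\ZB}\int_{Y_h}\|T_yg_y\|_2^2\,dy .
	\]
	By \eqref{eq:SizeOfY}, Lemma~\ref{lem:Chaining} applies to each $Y_h$, with $\alpha=2^h$ and $N\approx\log(1/s)$. Since $2^{-h}\lambda_h=\Lambda$, the last expression is at most a constant times
	\[
	s^{-2}\log^3(1/s)\,\Lambda\int_{\RB^2}\sum_{h\in\ZB}\lambda_h\,\phi(|f|/\lambda_h)\,dx .
	\]
	The sum of $\phi(t)/t$ over any geometric sequence with ratio $2$ is bounded by an absolute constant. Hence the integrand is at most a constant times $|f|$. As $s^{-2}\Lambda=s^{-4/3}$, this proves \eqref{eq:Distribution}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Plane}, \ref{thm:HilbertSchmidt} and~\ref{thm:Fourier}}\label{sec:Hankel}

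The dimension is again arbitrary. We first show that the Bergman norm in \eqref{eq:WeightedBergman} controls a Littlewood--Paley norm. The latter is of the Besov type used for Schatten class Hankel operators in \cite{BampourasPerfektBesov}. We include proofs of the two comparisons that we need, since $\Omega$ is unrestricted here.

\begin{lemma}\label{lem:Besov}
	If $1\le q\le2$ and $f\in\DC_\Omega$, then
	\[
	\sum_j\omega_j^{1-q}\|f_j\|_q^q\lesssim\int_\Gamma\|\LC f(\cdot,y)\|_q^q\,V(y)^{2-q}\,dy .
	\]
\end{lemma}
\begin{proof}
	Fix $j$, and let $Z=(\xi_j-\Omega)^\circ$, that is,
	\[
	Z=\{y\mid y\cdot(\xi_j-\eta)\le1\ \textnormal{for all}\ \eta\in\Omega\}.
	\]
	This is a compact convex set containing $0$. The polar $M_j^\circ$ is the convex hull of $Z\cup(-Z)$, so $M_j^\circ\subset Z-Z$. In particular, $Z$ has interior points. By John's theorem, there are a point $y_0$ and a centred ellipsoid $E$ such that $y_0+E\subset Z\subset y_0+nE$. Then $M_j^\circ\subset2nE$. Let $Z_j=(y_0+\frac12E)\setminus\{0\}$. We have
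	\[
	|Z_j|\gtrsim|M_j^\circ|\gtrsim1/\omega_j ,
	\]
	where the last step uses $M_j\subset\sqrt nA_j\mathbb B$ and $A_j\mathbb B\subset M_j$.

	Let $y\in Z_j$. Then $y+\frac1{4n}M_j^\circ\subset Z$. If $\|\cdot\|_j$ is the norm with unit ball $M_j$, this means that
	\[
	\|\eta-\xi_j\|_j\le4n\bigl(1+y\cdot(\eta-\xi_j)\bigr),\qquad\eta\in\Omega .
	\]
	Consequently $y\in\Gamma$. Since $y\cdot(\eta-\xi_j)\le\ell_y(\eta)$, the cap $\Omega\cap\{\ell_y<1\}$ lies in $\xi_j+8nM_j$. On the other hand, $\ell_y(\xi_j)\le1$, and $\ell_y$ is positive on $\xi_j+M_j$. By symmetry, $0<\ell_y<2$ on that set. In view of \eqref{eq:CapGrowth},
	\[
	V(y)\approx\omega_j,\qquad y\in Z_j .
	\]

	If $y\in Z_j$, then $\xi_j+\epsilon M_j$ has volume comparable to $V(y)$, and is contained in $\Omega\cap\{\ell_y<2\}$. These sets are pairwise disjoint. By \eqref{eq:CapGrowth}, each $y$ thus belongs to a bounded number of the $Z_j$.

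	Finally, $f_j$ is obtained from $\LC f(\cdot,y)$ by the Fourier multiplier $\chi_je^{2\pi\ell_y}$. For $y\in Z_j$, the affine function $\ell_y(\xi_j+A_j\cdot)$ takes values in $(0,2)$ on $\mathbb B$. So the multiplier is a uniformly smooth bump in these coordinates, and its kernel has bounded $L^1$-norm. Hence $\|f_j\|_q\lesssim\|\LC f(\cdot,y)\|_q$, and
	\[
	\omega_j^{1-q}\|f_j\|_q^q\lesssim\int_{Z_j}\|\LC f(\cdot,y)\|_q^q\,V(y)^{2-q}\,dy .
	\]
	It remains to sum over $j$.
\end{proof}

\begin{lemma}\label{lem:Trace}
	Let $2\le p<\infty$ and $q=p/(p-1)$. If $H_k\in S^p$ and $f\in\DC_\Omega$, then
	\[
	|\langle k,\hat f\rangle|\lesssim\|H_k\|_{S^p}\Bigl(\sum_j\omega_j^{1-q}\|f_j\|_q^q\Bigr)^{1/q}.
	\]
\end{lemma}
\begin{proof}
	For $K\in C_c^\infty(\frac12\Omega\times\frac12\Omega)$, let $\AC K(\zeta)=\int K(\zeta-\eta,\eta)\,d\eta$. If $K=u\otimes v$, then $\langle k,\AC K\rangle=\int(H_ku)v$ is the trace of $H_k$ composed with the operator with kernel $K$. A general $K$ is a series of such products, convergent both in $C_c^\infty$ and in $S^1$. Therefore
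	\begin{equation}\label{eq:TracePairing}
	|\langle k,\AC K\rangle|\le\|H_k\|_{S^p}\|K\|_{S^q}.
	\end{equation}

	Choose $\rho_1\in C_c^\infty(\frac13\mathbb B)$ equal to $1$ on $\frac14\mathbb B$, and $\rho_2\in C_c^\infty(\frac16\mathbb B)$ with integral $2^n$. Let
	\[
	K_j(\xi,\eta)=|\det A_j|^{-1}\rho_1\bigl(A_j^{-1}(\xi+\eta-\xi_j)\bigr)\,\rho_2\bigl(A_j^{-1}(\xi-\eta)\bigr).
	\]
	On the support of $K_j$, both $2\xi$ and $2\eta$ lie in $\xi_j+\frac12M_j$. So $K_j\in C_c^\infty(\frac12\Omega\times\frac12\Omega)$, and the supports have bounded overlap. Also, $\AC K_j=1$ on the support of $\chi_j$. An affine change of variables shows that $\|K_j\|_{S^1}$ is the trace norm of the fixed kernel $\rho_1(\xi+\eta)\rho_2(\xi-\eta)$.

	Given finitely many functions $u_j\in L^1\cap L^2$, consider
	\[
	K(\xi,\eta)=\sum_j\omega_j\,\hat u_j(\xi+\eta)K_j(\xi,\eta).
	\]
	Write $\hat u_j(\xi+\eta)=\int u_j(x)e^{-2\pi ix\cdot\xi}e^{-2\pi ix\cdot\eta}\,dx$. Since modulations are unitary,
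	\[
	\|K\|_{S^1}\lesssim\sum_j\omega_j\|u_j\|_1 .
	\]
	By the bounded overlap and the Plancherel theorem,
	\[
	\|K\|_{S^2}^2\lesssim\sum_j\omega_j\|u_j\|_2^2 .
	\]
	Complex interpolation gives $\|K\|_{S^q}^q\lesssim\sum_j\omega_j\|u_j\|_q^q$.

	Now take $u_j=f_j/\omega_j$. Then $K$ is smooth and $\AC K=\sum_j\hat f_j=\hat f$, so the lemma follows from \eqref{eq:TracePairing}.
\end{proof}

Observe that \eqref{eq:WeightedBergman} holds for $q=2$ in every dimension, by Theorem~\ref{thm:Bergman}. Combining Lemma~\ref{lem:Besov} with Theorems~\ref{thm:Bergman} and~\ref{thm:WeightedBergman}, we obtain
\begin{equation}\label{eq:Embedding}
\sum_j\omega_j^{1-q}\|f_j\|_q^q\lesssim\|f\|_1^q,\qquad f\in\DC_\Omega,
\end{equation}
provided that either $q=2$, or $n=2$ and $4/3<q\le2$.

\begin{proof}[Proof of Theorems~\ref{thm:Plane} and~\ref{thm:HilbertSchmidt}]
	The Schatten classes increase with $p$, so we may assume that $p\ge2$. Then \eqref{eq:Embedding} holds for $q=p/(p-1)$, and Lemma~\ref{lem:Trace} gives
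	\[
	|\langle k,\hat f\rangle|\lesssim\|H_k\|_{S^p}\|f\|_1,\qquad f\in\DC_\Omega .
	\]
	By the Hahn--Banach theorem, there exists $b\in L^\infty$ with $\|b\|_\infty\lesssim\|H_k\|_{S^p}$, such that $\langle k,\hat f\rangle=\int b(-x)f(x)\,dx$ for all $f\in\DC_\Omega$. The right-hand side equals $\langle\hat b,\hat f\rangle$, so $\hat b=k$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fourier}]
	Since $\|\hat f\|_\infty\le\|f\|_1$, we may assume that $q\le2$. Let first $f\in\DC_\Omega$. On the support of $\chi_j$ we have $\omega\approx\omega_j$, and this support has volume at most $\omega_j$. By the bounded overlap, Hölder's inequality, and the Hausdorff--Young theorem,
	\[
	\int_\Omega\frac{|\hat f|^q}\omega\,d\xi\lesssim\sum_j\omega_j^{-1}\|\hat f_j\|_q^q\le\sum_j\omega_j^{1-q}\|\hat f_j\|_{q/(q-1)}^q\le\sum_j\omega_j^{1-q}\|f_j\|_q^q .
	\]
	The result now follows from \eqref{eq:Embedding}.

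	A general $f$ is an $L^1$-limit of functions in $\DC_\Omega$: contract $\hat f$ slightly towards a point of $\Omega$, cut it off smoothly at infinity, and mollify. The Fourier transforms converge uniformly, and Fatou's lemma applies.
\end{proof}

\section{An example for case (III)}\label{sec:Example}

For completeness, we show that Theorem~\ref{thm:Plane} does not extend to $p>4$. The construction is that of \cite{BrevigPerfektDisc,BampourasHardy}. In view of Section~\ref{sec:Hankel}, it also shows that \eqref{eq:WeightedBergman} fails for the disc when $1<q<4/3$.

\begin{example}
	Let $\Omega=\mathbb B\subset\RB^2$. Take equally spaced unit vectors $e_1,\ldots,e_N$, and let $\delta=cN^{-2}$, where $c>0$ is a small absolute constant. Fix a non-zero real function $\varphi\in C_c^\infty(\mathbb B)$, and put
	\[
	k_j(\zeta)=\varphi\left(\frac{\zeta-(1-2\delta)e_j}\delta\right),\qquad k=\sum_{j=1}^Nk_j .
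	\]
	If $\xi,\eta\in\frac12\Omega$ and $k_j(\xi+\eta)\ne0$, then both points lie in the cap of $\frac12\Omega$ where $\xi\cdot e_j>\frac12-3\delta$. These caps are pairwise disjoint, and have area comparable to $\delta^{3/2}$. Hence $H_k$ is the orthogonal sum of the $H_{k_j}$, and
	\[
	\|H_{k_j}\|\le\|k_j\|_1\lesssim\delta^2,\qquad\|H_{k_j}\|_{S^2}^2\lesssim\delta^{3/2}\|k_j\|_2^2\lesssim\delta^{7/2}.
	\]
	For $p\ge2$, it follows that $\|H_k\|_{S^p}^p\lesssim N\delta^{2p-1/2}$. That is, $\|H_k\|_{S^p}\lesssim\delta^2N^{2/p}$.

	Define $f\in\DC_\Omega$ by $\hat f=k$. The $k_j$ have disjoint supports, so the Cauchy--Schwarz inequality and the Plancherel theorem give
	\[
	\|f\|_1\lesssim\delta^{-1}\left\|(1+\delta^2|x|^2)f\right\|_2\lesssim N^{1/2}.
	\]
	If $b$ is a bounded symbol of $H_k$, then $N\delta^2\approx\langle k,\hat f\rangle\le\|b\|_\infty\|f\|_1$. Therefore
	\[
	\|b\|_\infty\gtrsim\delta^2N^{1/2}\gtrsim N^{1/2-2/p}\,\|H_k\|_{S^p}.
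	\]
	When $p>4$, the factor on the right is unbounded in $N$. By the closed graph theorem, some $H_k\in S^p$ has no bounded symbol.
\end{example}

\end{document}
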